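\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Brehm's theorem, symmetric games and the number of pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brehm proved that every 1-Lipschitz map from $n$ points of $\R^d$ to $\R^d$ extends to a piecewise isometry. His construction gives a bound on the number of pieces that is exponential in $n$. We prove that $O(n^d)$ pieces suffice in every fixed dimension $d$. The extension is read off from the optimal strategies of a symmetric zero-sum game and depends continuously on the data. We also show that $\Omega(n^{\lceil d/2\rceil})$ pieces can be necessary, and that in the plane the worst case is linear in $n$.
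\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Piecewise isometric extensions go back to Brehm \cite{brehm}, who sharpened the finite case of Kirszbraun's theorem \cite{kirszbraun}. Let $p_1,\dots,p_n$ and $q_1,\dots,q_n$ be points of $\R^d$ with $|q_i-q_j|\le|p_i-p_j|$ for all $i,j$. Brehm's theorem provides a map that sends each $p_i$ to $q_i$ and is an isometry on each cell of a finite polyhedral subdivision. Further accounts were given by Akopyan and Tarasov \cite{at}, Petrunin and Yashinski \cite{py} and Osinenko \cite{osinenko}. The proofs insert the points one at a time. An insertion may cut every existing piece and creates a new piece for each cut, so the resulting bound is exponential in $n$.

This leaves the question whether polynomially many pieces suffice. We do not know of a formal conjecture, and the only positive result known to us concerns the plane. Demaine and Ku \cite{dk} obtain linearly many pieces if the $p_i$ are the vertices of a simple polygon whose side lengths are all preserved.

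In Theorem \ref{th:upper} we answer the question in every dimension: $O(n^d)$ pieces suffice. We associate a symmetric zero-sum game to each point of space, and show that the optimal strategies trace out the graph of an extension. The pieces are indexed by faces of a single polytope in $\R^{2d+1}$. In Theorem \ref{th:lower} we show that the exponent cannot be smaller than $\lceil d/2\rceil$. Theorem \ref{th:plane} shows that this lower bound gives the true order in the plane. For $d\ge3$ we do not determine the optimal exponent.

Explicit 1-Lipschitz extensions are known from the work of Bauschke and Wang \cite{bw} and of Azagra, Le Gruyer and Mudarra \cite{alm}. For finite data, Murari, Furuya and Sch\"onlieb \cite{mfs} express the latter through the reflected proximal map of a convex piecewise affine function. Such a reflection is piecewise isometric, but the formula of \cite{alm} works in the product of domain and target and ends with a projection, which does not retain this property. Our extension is piecewise isometric in $\R^d$ itself.

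Section \ref{sec:prelim} collects definitions and elementary facts, and section \ref{sec:main} states the three theorems. In section \ref{sec:game} we introduce the game, and in section \ref{sec:zigzag} we construct data that force many pieces. Section \ref{sec:plane} treats the plane and ends with the proofs of the theorems. In section \ref{sec:holes} we explain how to extend maps that are prescribed on polytopes and how to evaluate the extension. We close with some open questions in section \ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Piecewise isometries}

We call a map \emph{short} if it is 1-Lipschitz.

\begin{definition}
A map $f:\R^d\to\R^d$ is a \emph{piecewise isometry with $N$ pieces} if $\R^d$ is the union of $N$ closed convex polyhedra with disjoint interiors, on each of which $f$ preserves distances.
\end{definition}

The next lemma allows us to count pieces without knowing their shape.

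\begin{lemma}\label{lem:pieces}
Let $f:\R^d\to\R^d$ be a map, and let $\R^d$ be covered by $N$ sets on each of which $f$ preserves distances.
\begin{itemize}
\item[(i)] If these sets are closed and convex, then $f$ is short.
\item[(ii)] If $f$ is short, then it is a piecewise isometry with at most $N$ pieces.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), divide a segment into finitely many subsegments that each lie in one of the sets, and use the triangle inequality.

For (ii), recall that a distance preserving map from a subset of $\R^d$ to $\R^d$ extends to an isometry. Hence there are at most $N$ distinct isometries $g_k$ such that the closed sets $C_k=\{x: f(x)=g_k(x)\}$ cover $\R^d$. If $u,v\in C_k$ and $x$ lies on the segment $uv$, then $g_k(x)$ is the only point within distance $|x-u|$ of $f(u)$ and within distance $|x-v|$ of $f(v)$. Thus $C_k$ is convex.

We discard the sets with empty interior. The others still cover $\R^d$, because their union is closed and dense. Their interiors are disjoint, because distinct isometries do not agree on an open set. Fix $k$, and for each $l\neq k$ choose a closed half-space that contains $C_k$ and whose interior misses $C_l$. The intersection of these half-spaces contains $C_k$, and its interior lies in $C_k$. Therefore it equals $C_k$, which is thus a polyhedron.
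\end{proof}

\subsection{Slack}

We record a point and its image as a \emph{pair} $z=(p,q)\in\R^d\times\R^d$.

\begin{definition}
The \emph{slack} of two pairs $z=(p,q)$ and $\tilde z=(\tilde p,\tilde q)$ is
\begin{align}
c(z,\tilde z)=|p-\tilde p|^2-|q-\tilde q|^2.
\end{align}
A set of pairs is \emph{short} if all its slacks are nonnegative, and \emph{tight} if they are all zero. An \emph{extension} of a set $S$ of pairs is a map $\R^d\to\R^d$ whose graph contains $S$. We denote by $\hat S$ the union of the convex hulls of all tight subsets of $S$.
\end{definition}

Two pairs of a short set with the same first component are equal. Thus a short set is the graph of a short map on a subset of $\R^d$. The following facts are standard, compare \cite[Section 4]{kss}.

\begin{lemma}\label{lem:slack}
Let $\{z_1,\dots,z_k\}$ be tight and let $\bar z=\sum_i\lambda_iz_i$ be a convex combination. Then for every pair $z$:
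\begin{align}\label{eq:affine}
c(z,\bar z)=\sum_i\lambda_i\,c(z,z_i).
\end{align}
Consequently, the convex hull of a tight set is tight. If $S$ is short, then $\hat S$ is short, and the graph of every short extension of $S$ contains $\hat S$.
\end{lemma}

\begin{proof}
The slack is a quadratic form in the difference of its arguments, so
\begin{align}
\sum_i\lambda_i\,c(z,z_i)=c(z,\bar z)+\frac12\sum_{i,j}\lambda_i\lambda_j\,c(z_i,z_j).
\end{align}
The last sum vanishes, which gives \eqref{eq:affine}. Applying \eqref{eq:affine} in both arguments proves the next two claims. Finally, let $f$ be a short extension of $S$ and let $(p,q)\in\hat S$. The pair $(p,f(p))$ has nonnegative slack with all of $S$, and hence with $(p,q)$. This means $f(p)=q$.
\end{proof}

\subsection{Faces of polytopes}

McMullen's upper bound theorem \cite{mcmullen} states that an $e$-dimensional polytope with $v$ vertices has, in each dimension, at most as many faces as the cyclic polytope with the same $e$ and $v$. We use it in the following form, where a polytope counts as a face of itself.

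\begin{lemma}\label{lem:faces}
The convex hull of $n$ points in $\R^{2d+1}$ has at most $4^{d+1}n^d$ nonempty faces.
\end{lemma}

\begin{proof}
Let the hull have dimension $e\le 2d+1$ and $v\le n$ vertices. We may assume $e\ge1$. The $h$-vector of the cyclic polytope satisfies $h_k=h_{e-k}=\binom{v-e-1+k}{k}\le n^d$ for $k\le e/2$, see \cite[Chapter 8]{ziegler}. Its number of nonempty faces is $\sum_{k=0}^e h_k2^{e-k}\le 2^{e+1}n^d$.
\end{proof}

\section{Main theorems}\label{sec:main}

\begin{definition}
Let $N_d(n)$ be the least number $N$ such that every short set of at most $n$ pairs in $\R^d\times\R^d$ extends to a piecewise isometry with at most $N$ pieces.
\end{definition}

\begin{theorem}\label{th:upper}
For all $d,n\ge1$:
\begin{align}
N_d(n)\le 4^{d+1}n^d.
\end{align}
More precisely, one can assign to each short list $D$ of $n$ pairs $(p_i,q_i)$ a piecewise isometric extension $f_D$ with at most this many pieces, such that:
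\begin{itemize}
\item[(i)] The map $f_D$ does not depend on the order of the list.
\item[(ii)] The point $f_D(x)$ depends continuously on $(D,x)$.
\item[(iii)] The displacement $f_D(x)-x$ lies in the convex hull of the vectors $q_i-p_i$.
\end{itemize}
\end{theorem}

The exponent has to grow linearly with the dimension.

\begin{theorem}\label{th:lower}
Let $k=\lceil d/2\rceil$ and $n\ge2k$. Then:
\begin{align}
N_d(n)\ge\left(\lfloor n/k\rfloor-1\right)^k.
\end{align}
\end{theorem}

In particular, no bound is polynomial in $n$ and $d$ together, and a linear bound is impossible for $d\ge3$. In the plane a different construction does give a linear bound.

\begin{theorem}\label{th:plane}
For all $n\ge2$:
\begin{align}
n-1\le N_2(n)\le 8n+20.
\end{align}
\end{theorem}

The three proofs are completed at the end of section \ref{sec:plane}.

\section{The folding game}\label{sec:game}

Throughout this section, $D$ is a short list of pairs $z_i=(p_i,q_i)$, $1\le i\le n$. We use Minty's change of variables \cite{minty}, which turns short maps into monotone operators. That is, we describe a pair by
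\begin{align}
m=\frac{p+q}{2},\qquad y=p-q,
\end{align}
and write $m_i,y_i$ for the coordinates of $z_i$. The slack becomes
\begin{align}\label{eq:minty}
c(z,\tilde z)=2\ip{y-\tilde y}{m-\tilde m}.
\end{align}
Monotone operators can be represented by skew-symmetric saddle functions, as shown by Krauss \cite{krauss}. We need none of that theory, but the following finite game is in the same spirit.

\begin{definition}\label{def:game}
The \emph{folding game} at $m\in\R^d$ is the symmetric zero-sum game with the skew-symmetric payoff matrix
\begin{align}
A(m)_{ij}=\ip{y_i-y_j}{\;m-\frac{m_i+m_j}{2}}.
\end{align}
Let $\Delta\subset\R^n$ be the simplex of probability vectors, and put $y(\lambda)=\sum_i\lambda_iy_i$ for $\lambda\in\Delta$. We call $(m,\lambda)$ a \emph{solution} if $\lambda$ is an optimal strategy at $m$, that is, if
\begin{align}
(A(m)\lambda)_i\le0\qquad\text{for all } i.
\end{align}
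The \emph{active set} and the \emph{pair} of a solution are
\begin{align}
I(m,\lambda)=\{i:(A(m)\lambda)_i=0\},\qquad z(m,\lambda)=\left(m+\tfrac12y(\lambda),\ m-\tfrac12y(\lambda)\right).
\end{align}
\end{definition}

Skew-symmetry gives $\lambda^TA(m)\lambda=0$. Therefore the active set of a solution contains the support of $\lambda$, and in particular it is not empty.

\begin{lemma}\label{lem:monotone}
The pairs of any two solutions have nonnegative slack. If the two solutions have the same active set, then the slack is zero.
\end{lemma}

\begin{proof}
Let $(m,\lambda)$ and $(\tilde m,\tilde\lambda)$ be solutions. By definition,
\begin{align}
A(m)_{ij}-A(\tilde m)_{ij}=\ip{y_i-y_j}{m-\tilde m}.
\end{align}
Multiply by $\lambda_i\tilde\lambda_j$, sum over $i$ and $j$, and use the skew-symmetry of $A(m)$:
\begin{align}\label{eq:key}
\ip{y(\lambda)-y(\tilde\lambda)}{m-\tilde m}=-\tilde\lambda^TA(m)\lambda-\lambda^TA(\tilde m)\tilde\lambda.
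\end{align}
By \eqref{eq:minty}, the left side is half of the slack. Both terms on the right are nonnegative, since $A(m)\lambda$ and $A(\tilde m)\tilde\lambda$ have no positive entry. If the active sets agree, then $A(m)\lambda$ vanishes on the support of $\tilde\lambda$, and $A(\tilde m)\tilde\lambda$ vanishes on the support of $\lambda$. In that case both terms are zero.
\end{proof}

\begin{lemma}\label{lem:graph}
The pairs of all solutions form the graph of a short map $f_D:\R^d\to\R^d$, and $f_D$ is an extension of $D$.
\end{lemma}

\begin{proof}
The pairs form a short set by Lemma \ref{lem:monotone}. To see that every $x\in\R^d$ occurs as a first component, we need $\lambda\in\Delta$ such that the vector
\begin{align}\label{eq:G}
G(\lambda)=A\!\left(x-\tfrac12y(\lambda)\right)\lambda
\end{align}
has no positive entry. We use Nash's fixed point argument \cite{nash}. Let $G^+(\lambda)$ be the entrywise positive part of $G(\lambda)$, and let $s(\lambda)$ be the sum of its entries. By Brouwer's theorem, the continuous map
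\begin{align}
\Delta\to\Delta,\qquad\lambda\mapsto\frac{\lambda+G^+(\lambda)}{1+s(\lambda)}
\end{align}
has a fixed point $\lambda$. There we have $G^+(\lambda)=s(\lambda)\lambda$, and skew-symmetry gives
\begin{align}
|G^+(\lambda)|^2=G^+(\lambda)^TG(\lambda)=s(\lambda)\,\lambda^TG(\lambda)=0.
\end{align}
Hence $f_D$ is defined at $x$, with
\begin{align}\label{eq:value}
f_D(x)=x-y(\lambda)\qquad\text{for every }\lambda\in\Delta\text{ with }G(\lambda)\le0.
\end{align}
Finally, since $D$ is short,
\begin{align}
A(m_j)_{ij}=-\tfrac12\ip{y_i-y_j}{m_i-m_j}=-\tfrac14\,c(z_i,z_j)\le0.
\end{align}
Thus the pure strategy $j$ is optimal at $m_j$, and the pair of this solution is $z_j$.
\end{proof}

For example, let $n=2$ and $y_1\ne y_2$. On either side of the hyperplane $A(m)_{12}=0$, one of the pure strategies wins and $f_D$ is a translation. On the hyperplane every strategy is optimal. These solutions fill a slab on which $f_D$ reverses orientation, so that $f_D$ is a pleat.

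It remains to bound the number of active sets, of which there could a priori be $2^n-1$.

\begin{lemma}\label{lem:active}
At most $4^{d+1}n^d$ different sets occur as active sets of solutions.
\end{lemma}

\begin{proof}
Lift the data to the points $w_i=(m_i,y_i,\ip{m_i}{y_i})\in\R^{2d+1}$, and let $\Pi$ be their convex hull. Fix a solution $(m,\lambda)$, and abbreviate $\bar y=y(\lambda)$ and $\bar m=\sum_j\lambda_jm_j$. Expanding the payoff gives
\begin{align}
(A(m)\lambda)_i=\tfrac12\ip{m_i}{\bar y}+\ip{y_i}{m-\tfrac12\bar m}-\tfrac12\ip{m_i}{y_i}+\kappa,
\end{align}
where $\kappa=\frac12\sum_j\lambda_j\ip{m_j}{y_j}-\ip{\bar y}{m}$ does not depend on $i$. Thus there is an affine function $\ell$ on $\R^{2d+1}$ with $(A(m)\lambda)_i=\ell(w_i)$ for all $i$. It is nonpositive on $\Pi$ and vanishes at some $w_i$. Its zero set in $\Pi$ is therefore a nonempty face $F$, possibly $\Pi$ itself, and $I(m,\lambda)=\{i:w_i\in F\}$. Now apply Lemma \ref{lem:faces}.
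\end{proof}

\section{Zigzag configurations}\label{sec:zigzag}

By Lemma \ref{lem:slack}, all short extensions agree on the convex hulls of tight subsets. For a lower bound we therefore look for data with many tight subsets, no two of which fit into one piece. Such data are easy to write down on a sphere. We transfer them to Euclidean space with Pogorelov's map \cite{pogorelov}, and verify the one property of it that we need.

\begin{lemma}\label{lem:pogorelov}
Let $e$ be a unit vector in a Euclidean space, and let $\pi$ be the orthogonal projection onto $e^\perp$. For unit vectors $a,b$ with $t=\ip{e}{a+b}>0$, define the pair
\begin{align}
\Phi(a,b)=\left(\frac{\pi(a)}{t},\frac{\pi(b)}{t}\right)\in e^\perp\times e^\perp.
\end{align}
Then any two such pairs satisfy
\begin{align}\label{eq:pogorelov}
c\big(\Phi(a,b),\Phi(\tilde a,\tilde b)\big)=\frac{2}{t\,\tilde t}\left(\langle b,\tilde b\rangle-\langle a,\tilde a\rangle\right).
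\end{align}
\end{lemma}

\begin{proof}
Write $a_0=\ip ea$ and $b_0=\ip eb$, so that $t=a_0+b_0$. Then
\begin{align}
|\pi(a)|^2-|\pi(b)|^2=b_0^2-a_0^2=t\,(b_0-a_0).
\end{align}
Hence the left side of \eqref{eq:pogorelov}, multiplied by $t\tilde t$, equals
\begin{align}
(b_0-a_0)\tilde t+(\tilde b_0-\tilde a_0)t-2\big(\langle a,\tilde a\rangle-a_0\tilde a_0\big)+2\big(\langle b,\tilde b\rangle-b_0\tilde b_0\big).
\end{align}
The first two terms add up to $2b_0\tilde b_0-2a_0\tilde a_0$, and the claim follows.
\end{proof}

We apply this to $k$ circular arcs in mutually orthogonal planes, each folded into a zigzag.

\begin{lemma}\label{lem:zigzag}
For all $k,s\ge1$ there is a short family of pairs $z_{r,j}\in\R^{2k-1}\times\R^{2k-1}$, with $1\le r\le k$ and $0\le j\le s$, such that
\begin{align}
c(z_{r,j},z_{r',j'})>0\quad\Longleftrightarrow\quad r=r'\ \text{ and }\ |j-j'|\ge2.
\end{align}
\end{lemma}

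\begin{proof}
Write $\R^{2k}$ as the orthogonal sum of $k$ coordinate planes. In the $r$-th plane, let $a_{r,j}$ be the unit vector with polar angle $j/s$. Put $b_{r,j}=a_{r,0}$ for even $j$ and $b_{r,j}=a_{r,1}$ for odd $j$. All polar angles lie in $[0,1]$, so these vectors have positive inner product with the unit vector $e=k^{-1/2}\sum_r a_{r,0}$. We may therefore set $z_{r,j}=\Phi(a_{r,j},b_{r,j})$.

For $r\ne r'$ both inner products in \eqref{eq:pogorelov} vanish. For $r=r'$ the angle between the $a$-vectors is $|j-j'|/s$. The angle between the $b$-vectors is $0$ or $1/s$, according to the parity of $j-j'$. The two angles agree if $|j-j'|\le1$, and otherwise the second is strictly smaller.
\end{proof}

\section{Tight graphs in the plane}\label{sec:plane}

In this section $d=2$. We enlarge a finite short set one pair at a time, until the convex hulls of its tight subsets fill a square. Planarity will bound the number of steps.

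Let $S$ be a finite short set, and let $U(S)\subset\R^2$ be the set of first components of $\hat S$. By Lemma \ref{lem:slack}, each $x\in U(S)$ belongs to exactly one pair $(x,x')\in\hat S$. We identify $x$ with this pair. In particular we view $S$ as a subset of the plane, and say that two points of $U(S)$ are tight with each other if their slack is zero.

\begin{definition}
A \emph{tight graph} on $S$ is a plane straight-line graph with vertex set $S$ in which the two ends of each edge are tight with each other. Here plane means that no edge has another edge or a vertex meeting its relative interior. A tight graph is \emph{maximal} if no edge can be added to it. A \emph{triangle} of the graph is a closed triangle that is bounded by three edges and contains no further vertex.
\end{definition}

\begin{lemma}\label{lem:cells}
If $G$ is a maximal tight graph on $S$, then $U(S)$ is the union of the vertices, edges and triangles of $G$.
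\end{lemma}

\begin{proof}
The vertices, edges and triangles are convex hulls of tight sets, so they lie in $U(S)$. Conversely, let $T\subset S$ be a maximal tight subset and let $C=\conv T\subset\R^2$. Every point of $C$ is tight with all of $T$, so $S\cap C=T$. Suppose that a relative interior point $(1-\tau)u+\tau v$ of an edge $uv$ lies in $C$. By \eqref{eq:affine},
\begin{align}
(1-\tau)\,c(w,u)+\tau\,c(w,v)=0\qquad\text{for all }w\in T.
\end{align}
Both slacks are nonnegative, hence zero, and thus $u,v\in T$.

It follows that any edge that could be added to the subgraph induced on $T$ could also be added to $G$. So this subgraph is a maximal plane straight-line graph on $T$. Such a graph triangulates $C$, or subdivides it into a path if $T$ is collinear.
\end{proof}

The new vertex in the next lemma is the split point of Demaine and Ku \cite{dk}. The same step occurs in Galashin's origami interpretation of the BCFW recursion \cite{galashin}. We use it to count edges, which requires no connectivity of the graph.

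\begin{lemma}\label{lem:step}
Let $S$ lie in a closed square $\Sigma$, and let $G$ be a maximal tight graph on $S$ such that $\partial\Sigma$ is a union of edges. Suppose that $U(S)\ne\Sigma$. Then one can add to $S$ a pair whose first component is an interior point of $\Sigma$, such that the new set $S^*$ is short and carries a maximal tight graph $G^*\supset G$ with at least four more edges than $G$.
\end{lemma}

\begin{proof}
Write $U=U(S)$ and $H=\Sigma\setminus U$.

\emph{Choice of a corner.} By Lemma \ref{lem:cells}, the set $H$ is a nonempty union of bounded faces of $G$. Let $x$ be an extreme point of the convex hull of its closure. Then $x$ is a vertex of $G$, and near $x$ the set $H$ contains a sector of some angle $\alpha\in(0,\pi)$ between two edges $xu$ and $xv$. Let $W$ be the unbounded open sector spanned by these two edges. We claim:
\begin{align}\label{eq:sector}
\text{no point of }U\cap W\text{ is tight with }x.
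\end{align}
Indeed, write such a point $s$ as a combination, with positive weights, of a tight set $T\subset S$. By \eqref{eq:affine}, the set $T\cup\{x\}$ is tight. Thus the segment $xs$ lies in $U$, although it enters $H$ near $x$.

Applying \eqref{eq:sector} to the midpoint of $uv$ shows that $u$ and $v$ are not tight with each other. By the law of cosines, the angle $\beta$ at $x'$ between $u'$ and $v'$ satisfies $0\le\beta<\alpha$.

\emph{A ray of candidates.} Choose orthonormal coordinates in the domain and in the target separately, such that $x=x'=0$, the points $u,u'$ have polar angle $0$, and the points $v,v'$ have polar angles $\alpha,\beta$. Let $e$ be the unit vector with polar angle $(\alpha+\beta)/2$. Then $e\in W$, and the unoriented angles satisfy
\begin{align}\label{eq:angles}
\angle(e,u)=\angle(e,u'),\qquad\angle(e,v)=\angle(e,v').
\end{align}
For $t\ge0$ consider the pair $z(t)=(te,te)$. Its slack with $s\in S$ is an affine function of $t$:
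\begin{align}\label{eq:ray}
c(z(t),s)=c(x,s)+2t\left(\ip{e}{s'}-\ip{e}{s}\right).
\end{align}
By \eqref{eq:angles}, it vanishes identically for $s\in\{x,u,v\}$.

Let $s\in S\setminus\{x\}$ be tight with $x$, so that $|s|=|s'|$. By \eqref{eq:sector} we have $s\notin W$. Hence a shortest arc of directions from $e$ to $s$ contains the direction of some $w\in\{u,v\}$. Moreover $c(w,s)\ge0$ gives $\angle(w',s')\le\angle(w,s)$. Therefore
\begin{align}
\angle(e,s)=\angle(e,w)+\angle(w,s)\ge\angle(e,w')+\angle(w',s')\ge\angle(e,s'),
\end{align}
so the slope in \eqref{eq:ray} is nonnegative. For all remaining $s$ the slack is positive at $t=0$. Thus there is $t^*\in(0,\infty]$ such that $S\cup\{z(t)\}$ is short exactly for the finite $t\in[0,t^*]$.

\emph{Three new edges.} Let $t\in(0,t^*]$ be finite and let $w\in\{u,v\}$. The set $\{x,w,z(t)\}$ is a tight subset of the short set $S\cup\{z(t)\}$. By Lemma \ref{lem:slack}, every point of $U$ in the triangle with corners $x,w,te$ is therefore tight with $x$. Apart from its side $xw$, this triangle lies in $W$. By \eqref{eq:sector}, it meets $U$ only in that side.

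In particular $te\notin U$. The ray starts in $H$ and $\partial\Sigma\subset U$, so $t^*$ is finite and $a=t^*e$ lies in $H$. Put $S^*=S\cup\{z(t^*)\}$. By what we have just shown, adding the edges $ax,au,av$ to $G$ gives a tight graph on $S^*$. Extend it to a maximal one $G^*$.

\emph{A fourth edge.} By the definition of $t^*$, there is $s\in S$ with $c(a,s)=0$ and $c(x,s)>0$. The segment $as$ lies in $U(S^*)$. By Lemma \ref{lem:cells}, its points near $a$ lie in edges or triangles of $G^*$ at $a$.

Suppose that $a$ has degree three in $G^*$. Since $uv$ is not an edge, all these edges and triangles lie in the two triangles $axu$ and $axv$, whose points are tight with $x$. However, by \eqref{eq:affine}, the slack of $x$ with $(1-\tau)a+\tau s$ is $\tau\,c(x,s)$, which is positive for $0<\tau\le1$. This contradiction shows that $a$ has degree at least four.
\end{proof}

All the ingredients for the theorems of section \ref{sec:main} are now available.

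\begin{proof}[\textbf{Proof of Theorem \ref{th:upper}}]
Let $f_D$ be the short extension of Lemma \ref{lem:graph}. For each active set $I$, let $X_I$ be the set of first components of the pairs of solutions with active set $I$. These sets cover $\R^d$, and $f_D$ preserves distances on each of them by Lemma \ref{lem:monotone}. By Lemmas \ref{lem:active} and \ref{lem:pieces}(ii), the map $f_D$ is a piecewise isometry with at most $4^{d+1}n^d$ pieces.

Property (i) is clear from Definition \ref{def:game}, and (iii) follows from \eqref{eq:value}. For (ii), let $(D_\nu,x_\nu)\to(D,x)$ and choose strategies $\lambda_\nu$ as in \eqref{eq:value}. Every subsequence of $(\lambda_\nu)$ has a further subsequence that converges to some $\lambda\in\Delta$. The inequalities $G\le0$ pass to the limit, so along it $f_{D_\nu}(x_\nu)\to x-y(\lambda)=f_D(x)$. Hence the whole sequence of values converges to $f_D(x)$.
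\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:lower}}]
Put $s=\lfloor n/k\rfloor-1$ and take the $k(s+1)\le n$ pairs of Lemma \ref{lem:zigzag}. Since $2k-1\le d$, we can regard them as pairs in $\R^d\times\R^d$. For each $J=(j_1,\dots,j_k)\in\{0,\dots,s-1\}^k$, the family
\begin{align}
T_J=\{z_{r,j_r},\ z_{r,j_r+1}\ :\ 1\le r\le k\}
\end{align}
is tight. By Lemma \ref{lem:slack}, its barycenter $z_J$ lies on the graph of every piecewise isometric extension.

Let $J\ne J'$, say $j_r<j'_r$. By \eqref{eq:affine}, the slack $c(z_J,z_{J'})$ is the average of the slacks between $T_J$ and $T_{J'}$. These are nonnegative, and the one between $z_{r,j_r}$ and $z_{r,j'_r+1}$ is positive. Thus the first components of $z_J$ and $z_{J'}$ do not lie in a common piece, and there are at least $s^k$ pieces.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:plane}}]
The lower bound is Theorem \ref{th:lower}. For the upper bound, take a short set of $n$ pairs $(p_i,q_i)$, and choose $\rho>0$ with $|p_i|,|q_i|\le\rho$ for all $i$. Put $R=7\rho$ and $\Sigma=[-R,R]^2$. The map
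\begin{align}
g(x_1,x_2)=\left(|x_1|-\tfrac R2,\ |x_2|-\tfrac R2\right)
\end{align}
preserves distances on each closed quadrant. For $x\in\partial\Sigma$ we have
\begin{align}
|g(x)-q_i|\le \frac{R}{\sqrt2}+\rho\le R-\rho\le|x-p_i|.
\end{align}
Hence the data remain short if we add the eight pairs $(x,g(x))$, where $x$ is a corner of $\Sigma$ or the midpoint of a side. The eight half-sides of $\Sigma$ form a tight graph on this set. Extend it to a maximal one, and apply Lemma \ref{lem:step} as long as possible.

After $j$ steps the graph has $V=n+8+j$ vertices and at least $8+4j$ edges. Exactly eight vertices lie on the boundary of the convex hull, so Euler's formula allows at most $3V-11$ edges. This gives $j\le3n+5$. The process therefore stops, with $U(S)=\Sigma$ and $V\le4n+13$. By Lemma \ref{lem:cells}, the final graph triangulates $\Sigma$ into $2V-10\le8n+16$ triangles.

Let $f$ be the map with graph $\hat S$ on $\Sigma$, and put $f=g$ outside. The two definitions agree on $\partial\Sigma$, since both are affine on each half-side. The map $f$ extends the data. It preserves distances on each triangle and on the four closed parts of the quadrants outside the open square. Each of these four parts is a union of two closed convex sets, so $f$ is short by Lemma \ref{lem:pieces}(i). By Lemma \ref{lem:pieces}(ii), it is a piecewise isometry with at most $8n+20$ pieces.
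\end{proof}

\section{Filling holes}\label{sec:holes}

The hole problem, proposed by Hayes and solved for simple polygons in \cite{dk}, asks for a folding of a region whose boundary has already been folded. Our bounds apply to its equidimensional version in every dimension, with no assumption on the topology of the region. As in \cite{dk}, we disregard the ordering of layers.

\begin{corollary}
Let $K\subset\R^d$ be a finite union of convex polytopes that have $n$ distinct vertices in total. Let $\varphi:K\to\R^d$ be short for the Euclidean distance and distance preserving on each polytope. Then $\varphi$ extends to a piecewise isometry of $\R^d$ with at most $4^{d+1}n^d$ pieces, and with at most $8n+20$ pieces if $d=2$.
\end{corollary}

\begin{proof}
Let $S$ be the graph of $\varphi$ over the vertices. The map $\varphi$ is affine on each polytope, so its whole graph lies in $\hat S$. By Lemma \ref{lem:slack}, the extensions of $S$ given by Theorems \ref{th:upper} and \ref{th:plane} agree with $\varphi$ on $K$.
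\end{proof}

The extension $f_D$ can be evaluated without listing its pieces. Since $\lambda^TG(\lambda)=0$, the largest entry of the vector \eqref{eq:G} is nonnegative. By Lemma \ref{lem:graph}, its minimum over $\Delta$ is zero, and the minimizers are the strategies in \eqref{eq:value}. This largest entry equals
\begin{align}
\max_i\left[(A(x)\lambda)_i-\tfrac12\ip{y_i}{y(\lambda)}\right]+\tfrac12|y(\lambda)|^2.
\end{align}
Minimizing it is a convex quadratic program, and such programs with rational input can be solved exactly in polynomial time \cite{ktk}. Thus for rational $D$ and $x$, the point $f_D(x)$ is computable in polynomial time, even if $d$ is part of the input.

\section{Concluding remarks}\label{sec:conclusion}

The main remaining question is the growth of $N_d(n)$ for $d\ge3$. Already in $\R^3$ we only know that it lies between $n^2$ and $n^3$. Our lower bound counts only pieces that every short extension contains. It is possible that further pieces are unavoidable even though their position is not forced. The argument of section \ref{sec:plane} does not carry over directly, because a triangulation in $\R^3$ can have quadratically many edges.

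In the plane we have two extensions with different merits. One depends continuously on the data and has $O(n^2)$ pieces. The other has $O(n)$ pieces but involves choices. We do not know whether a continuous choice with linearly many pieces exists.

Finally, a polynomial bound also holds on the unit sphere $S^d$. Given short data on $S^d$, add the pair $(0,0)$ and extend in $\R^{d+1}$. The extension is linear on each segment from $0$ to $p_i$, and near $0$ it is positively homogeneous and norm preserving. Its restriction to a small sphere therefore gives, after rescaling, a piecewise isometric extension on $S^d$ with at most $N_{d+1}(n+1)$ pieces. It would be interesting to know whether the optimal exponent is the same in all three geometries of constant curvature.

\begin{thebibliography}{KTK80}

\bibitem[AT08]{at} A.~V. Akopyan and A.~S. Tarasov. A constructive proof of Kirszbraun's theorem. \emph{Math. Notes} 84 (2008), 725--728.

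\bibitem[ALM21]{alm} D.~Azagra, E.~Le Gruyer and C.~Mudarra. Kirszbraun's theorem via an explicit formula. \emph{Canad. Math. Bull.} 64 (2021), 142--153.

\bibitem[BW08]{bw} H.~H. Bauschke and X.~Wang. Firmly nonexpansive and Kirszbraun--Valentine extensions: a constructive approach via monotone operator theory. arXiv:0807.1257, 2008.

\bibitem[Bre81]{brehm} U.~Brehm. Extensions of distance reducing mappings to piecewise congruent mappings on $\R^m$. \emph{J. Geom.} 16 (1981), 187--193.

\bibitem[DK14]{dk} E.~D. Demaine and J.~S. Ku. Filling a hole in a crease pattern: isometric mapping from prescribed boundary folding. arXiv:1410.6520, 2014.

\bibitem[Gal24]{galashin} P.~Galashin. Amplituhedra and origami. arXiv:2410.09574, 2024.

\bibitem[KSS14]{kss} B.~Kirchheim, E.~Spadaro and L.~Sz\'ekelyhidi Jr. Equidimensional isometric maps. arXiv:1408.6737, 2014.

\bibitem[Kir34]{kirszbraun} M.~D. Kirszbraun. \"Uber die zusammenziehende und Lipschitzsche Transformationen. \emph{Fund. Math.} 22 (1934), 77--108.

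\bibitem[KTK80]{ktk} M.~K. Kozlov, S.~P. Tarasov and L.~G. Khachiyan. The polynomial solvability of convex quadratic programming. \emph{USSR Comput. Math. Math. Phys.} 20 (1980), 223--228.

\bibitem[Kra85]{krauss} E.~Krauss. A representation of arbitrary maximal monotone operators via subgradients of skew-symmetric saddle functions. \emph{Nonlinear Anal.} 9 (1985), 1381--1399.

\bibitem[McM70]{mcmullen} P.~McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika} 17 (1970), 179--184.

\bibitem[Min62]{minty} G.~J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem[MFS26]{mfs} D.~Murari, T.~Furuya and C.-B. Sch\"onlieb. Universal approximation by 1-Lipschitz networks: the vector-valued case. arXiv:2612.03560, 2026.

\bibitem[Nas51]{nash} J.~Nash. Non-cooperative games. \emph{Ann. of Math.} 54 (1951), 286--295.

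\bibitem[Osi16]{osinenko} P.~Osinenko. A note on Brehm's extension theorem. arXiv:1609.00965, 2016.

\bibitem[PY16]{py} A.~Petrunin and A.~Yashinski. Piecewise distance preserving maps. \emph{St. Petersburg Math. J.} 27 (2016), 155--175.

\bibitem[Pog73]{pogorelov} A.~V. Pogorelov. \emph{Extrinsic Geometry of Convex Surfaces}. American Mathematical Society, 1973.

\bibitem[Zie95]{ziegler} G.~M. Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}

\end{document}
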